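# Zilber's principle for all expansions of (ℝ,<,+), and the exact regularity that forces a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hieronymi and Walsberg proved a form of Zilber's principle for expansions of $(\mathbb R,<,+)$ that define no dense $\omega$-order. We prove a form that holds for every expansion. One of their criteria for defining a field, the presence of a nowhere locally affine function, does not extend: the nowhere differentiable function $\sum_j \operatorname{dist}(x,2^{-j!}\mathbb Z)$ does not yield a copy of the real ordered field on any interval. This answers their main open question negatively. We also find the exact modulus of continuity of the derivative at which a non-affine function forces such a field. Regularity $C^{1,1}$ suffices, and no weaker modulus does.

## 1. Introduction

Throughout, $\mathcal R$ is a first-order expansion of $(\mathbb R,<,+)$, and *definable* allows parameters. We write $\dim$ for covering dimension and $\|\cdot\|$ for the maximum norm. We use the following terminology of Hieronymi and Walsberg [HW].

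- $\mathcal R$ is *field-type* if some bounded open interval $I$ carries definable operations with $(I,<,\oplus,\otimes)\cong(\mathbb R,<,+,\cdot)$.
- A *dense $\omega$-order* is a definable subset of $\mathbb R$ that is dense in some open interval and has a definable ordering of type $\omega$.
- $\mathcal R$ is *type A* if it has no dense $\omega$-order, *type C* if it defines every compact subset of every $\mathbb R^n$, and *type B* otherwise.
- A set $A$ is $D_\Sigma$ if it is the union of a definable family $(A^{\alpha,\beta})_{\alpha,\beta>0}$ of compact sets that grow as $\alpha$ increases and $\beta$ decreases. A map is $D_\Sigma$ if its graph is. A field is $D_\Sigma$ if its domain and operations are.

### Previous results

For o-minimal structures, non-linearity yields a field, by Marker–Peterzil–Pillay [MPP] and Peterzil–Starchenko [PS]. The main theorem of [HW], their Theorem A, extends this to type A. It says that a type A expansion is field-type if and only if it has any one of the following:

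- a $D_\Sigma$ field of positive dimension;
- a two-dimensional $D_\Sigma$ family of plane curves with zero-dimensional pairwise intersections;
- a nowhere locally affine $D_\Sigma$ function.

Later work in this direction, such as [Fe] and [AG], assumes type A or a stronger tameness condition.

An arbitrary expansion was known to be field-type if it defines a non-affine $C^2$ function ([MPP]; [HW, Fact 1.1]) or a strictly convex function [HW, §8.1]. A non-affine $C^1$ function was known to yield either field-type or a copy of second-order arithmetic [HW, Theorem F]. Three questions were raised in [HW].

1. Is every continuous function $I\to\mathbb R$ definable in a type B expansion locally affine on a dense open set? Equivalently, does every continuous nowhere locally affine function force field-type? This is their Question 1.4, which they call "one of the main open questions in the study of expansions of $(\mathbb R,<,+)$".
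2. Does every non-affine $C^1$ function force field-type?
3. Can a type B expansion interpret an infinite field?

Block Gorman et al. [BG, Theorem 7.3] answered the first question positively for the structures arising from Büchi automata. To my knowledge, all three have remained open in general.

### New results

Write $f''(x)=2c$ if $f(x+t)=f(x)+pt+ct^2+o(t^2)$ for some $p$. A set has *pure dimension $d$* if each of its nonempty relatively open subsets has dimension $d$.

**Theorem 1.** *For every expansion $\mathcal R$ of $(\mathbb R,<,+)$, the following are equivalent.*

1. *$\mathcal R$ is field-type.*
2. *There is a $D_\Sigma$ field of positive dimension.*
3. *There are $d\ge1$ and a $D_\Sigma$ set $A\subseteq\mathbb R^k\times\mathbb R^n$ such that every nonempty fibre $A_x$ has pure dimension $d$, $\dim(A_x\cap A_y)<d$ for $x\ne y$, and $\dim A>\dim\bigcup_xA_x$.*
4. *There is a continuous definable $f:I\to\mathbb R$ such that the set where $f''$ exists and is nonzero is not Lebesgue null.*

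For example, (3) holds if there is a continuous definable $F:U\times I\to\mathbb R$, with $U\subseteq\mathbb R^2$ open and nonempty, such that no two of the functions $F(u,\cdot)$ agree on an interval. So Zilber's principle for continuous families of plane curves holds with no tameness assumption.

The family condition in [HW] is printed for curves in any $\mathbb R^n$, but parallel lines in $\mathbb R^3$ show that it must be read with $n=2$. Condition (3) works in all ambient dimensions. It measures a family by its total space rather than its parameter set. In type A our proof handles both measures. I do not know whether the parameter set can be used for discontinuous families in type B.

Condition (4) cannot be replaced by "nowhere locally affine".

**Theorem 2.** *The function*
$$T(x)=\sum_{j\ge1}\operatorname{dist}(x,2^{-j!}\mathbb Z)$$
*is continuous and nowhere differentiable, and $(\mathbb R,<,+,T)$ is type B. In particular, this structure is not field-type.*

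For a nondecreasing $\omega:(0,\infty)\to(0,\infty)$, let $C^{1,\omega}$ consist of the $C^1$ functions satisfying $|f'(x)-f'(y)|\le C\omega(|x-y|)$ for some constant $C$.

**Theorem 3.**

(a) *Let $f:[0,1]\to\mathbb R$ be non-affine. If $f$ has an absolutely continuous derivative, or is everywhere twice differentiable, then $(\mathbb R,<,+,f)$ is field-type. This includes every non-affine $f\in C^{1,\omega}$ when $\liminf_{t\to0}\omega(t)/t<\infty$.*

(b) *If $\omega(t)/t\to\infty$ as $t\to0$, there are $\varphi,f\in C^{1,\omega}[0,1]$ such that:*

- *$\varphi$ is non-affine, and $(\mathbb R,<,+,\varphi)$ is type A and not field-type;*
- *$f$ is nowhere locally affine, and $(\mathbb R,<,+,f)$ is type B.*

*Both structures interpret second-order arithmetic, and hence the real field.*

Taking $\omega(t)=t\log(1/t)$ near $0$ gives examples that are $C^{1,\alpha}$ for every $\alpha<1$. The answers to the three questions are therefore no, no, and yes.

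## 2. Cited tools

Open and closed definable sets are $D_\Sigma$, as are continuous definable maps on open sets. The $D_\Sigma$ sets are closed under finite intersections, products and projections [HW, §1.1 and Fact 2.1]. Hence compositions of $D_\Sigma$ maps are $D_\Sigma$. Every $D_\Sigma$ set is a countable union of compact definable sets.

**(H)** If $\mathcal R$ has a dense $\omega$-order, then it is field-type if and only if it is type C ([H]; [HW, Fact 1.3]).

The next five facts assume that $\mathcal R$ is type A. The last three originate in [FHW].

**(A1)** Every continuous definable $I\to\mathbb R$ is $C^2$ on a dense open set [HW, Theorem B].

**(A2)** If some continuous definable map on an open box is nowhere locally affine, then so is some continuous definable function on an interval, and $\mathcal R$ is field-type [HW, Lemma 5.1 and Theorem A].

**(A3)** If $X$ is $D_\Sigma$ and $\dim X=d\ge1$, then some coordinate projection of $X$ to $\mathbb R^d$ has interior, and some open box in $\mathbb R^d$ has a continuous definable injection into $X$ [HW, Fact 2.6 and Corollary 2.7].

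**(A4)** If $X\subseteq\mathbb R^m\times\mathbb R^n$ is $D_\Sigma$ and its projection to $\mathbb R^m$ has interior, then $X$ contains the graph of a continuous definable map on an open box [HW, Fact 2.3].

**(A5)** Nowhere dense definable subsets of $\mathbb R$ are null [HW, §1.1].

We also use classical facts about subsets of Euclidean spaces; see [E], [N], and, for (D4), [Hu]. Here a *continuum* is a compact connected set with more than one point.

**(D1)** A countable union of compact sets of dimension at most $d$ has dimension at most $d$.

**(D2)** If $K$ is compact and $\pi:K\to Y$ is continuous, then $\dim K\le\dim Y+\sup_y\dim\pi^{-1}(y)$.

**(D3)** A compact set of positive dimension contains a continuum, so one of its coordinate projections contains an interval. Every nonempty relatively open subset of a continuum contains a continuum.

**(D4)** A product of $k$ continua has dimension at least $k$.

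## 3. A criterion for type C

Call a definable set $Z$ *compressible* if, for every definable family $(F_r)_{r>0}$ of finite subsets of $Z$, there are $n$ and a definable family of injections
$$v_r:F_r\to(-r,r)^n.$$
Finite products of compressible sets are compressible. So is every definable set that injects definably into a compressible set.

The next proof uses coding by best approximations, an idea of Hieronymi [H] and Hieronymi–Tychonievich [HT].

**Proposition 4.** *Suppose $\mathcal R$ has a dense $\omega$-order. Let $Z$ be compact and compressible, and let $\lambda:Z\to\mathbb R$ be a continuous definable map whose image has interior. Then $\mathcal R$ is type C.*

*Proof.* Sending $t$ to the lexicographically least point of $\lambda^{-1}(t)$ injects an interval definably into $Z$. Rational affine maps are definable, so $(0,1)$ is compressible. Rational affine maps also give a definable order $(D,\prec)$ of type $\omega$ with $D$ a dense subset of $(0,1)$.

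Fix $m\ge1$ and an arbitrary sequence $(e_i)_{i\ge1}$ in $D^m$. We show that its range is definable.

*A decoding function.* Let $D(r)$ be the largest initial segment of $(D,\prec)$ whose distinct elements are more than $2r$ apart. These sets form a definable family of finite sets, increasing to $D$ as $r\downarrow0$. Choose a definable family of injections $v_r:D(r)^m\to(-r,r)^n$.

For $y\in\mathbb R^n$, at most one point of $D(r)^n$ lies at distance less than $r$ from $y$. Call it $[y]_r$ when it exists. Let $\operatorname{dec}(y,r)$ be the element $e\in D(r)^m$ for which $v_r(e)$ is nearest to $y-[y]_r$, provided this element exists and is unique. Then $\operatorname{dec}$ is a definable partial function. Moreover, for $u\in D(r)^n$ and $e\in D(r)^m$,
$$\operatorname{dec}(y,r)=e\quad\text{for all $y$ sufficiently close to }u+v_r(e).\tag{3.1}$$

*Choosing the parameters.* Start with any $d_0\in D$, and put $b_0=1$ and $U_0=(0,1)^n$. Given $d_{i-1}<b_{i-1}$ and an open box $U_{i-1}$, choose $u_i\in D^n\cap U_{i-1}$. Choose $\eta>0$ so small that:

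- $d_{i-1}+\eta<b_{i-1}$;
- the ball of radius $\eta$ about $u_i$ lies in $U_{i-1}$;
- $u_i\in D(\eta)^n$ and $e_i\in D(\eta)^m$.

Put $b_i=d_{i-1}+\eta$. Let $d_i$ be the $\prec$-least element of $D\cap(d_{i-1},b_i)$, and put $r_i=d_i-d_{i-1}<\eta$. By (3.1), there is an open box $U_i$, with closure in $U_{i-1}$, on which $\operatorname{dec}(\cdot,r_i)=e_i$.

Take $y\in\bigcap_iU_i$ and $c=\sup_id_i$. Then $d_i<c<b_i$ for all $i$. We claim that
$$\{d_1,d_2,\dots\}=\{d\in D\cap(d_0,c): d\text{ is $\prec$-least in }D\cap[d,c)\}.$$
Each $d_i$ belongs to the right side because $[d_i,c)\subseteq(d_{i-1},b_i)$. If $d\in D\cap(d_{i-1},d_i)$, then $d_i\prec d$ and $d_i\in[d,c)$, so $d$ does not belong to it. This proves the claim.

Consequently the set $S=\{r_1,r_2,\dots\}$ of successive differences is definable. So is $\{e_1,e_2,\dots\}=\{\operatorname{dec}(y,r):r\in S\}$.

*Conclusion.* Let $K\subseteq(0,1)^m$ be compact and nonempty. Let $(k_i)$ list a countable dense subset of $K$, repeating every element infinitely often. Choose distinct $e_i\in D^m$ with $\|e_i-k_i\|<1/i$. Then $K$ is the set of accumulation points of $\{e_1,e_2,\dots\}$, so it is definable. Rational dilations and translations give all compact sets. ∎

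**Lemma 5.** *Let $A\subseteq\mathbb R^k\times\mathbb R^n$ be $D_\Sigma$, let $p\in\mathbb R^n$, and let $Z\subseteq\mathbb R^k$ be definable. Suppose that, for all $l\ge0$ and all distinct $z_0,\dots,z_l\in Z$, the point $p$ lies in the closure of $A_{z_0}\setminus(A_{z_1}\cup\dots\cup A_{z_l})$. Then $Z$ is compressible.*

*Proof.* The following construction is uniformly definable in $r$. Put $F=F_r$, and let $B$ be the closed ball of radius $r/2$ about $p$. Let $\Theta$ consist of the pairs $(\alpha,\beta)$ such that
$$A^{\alpha,\beta}_z\cap B\not\subseteq\bigcup_{z'\in F\setminus\{z\}}A_{z'}\qquad\text{for every }z\in F.$$
By hypothesis $\Theta$ is nonempty. It is closed under increasing $\alpha$ and decreasing $\beta$. Hence it contains the pair
$$\alpha=1+\inf\{\alpha':\exists\beta'\ (\alpha',\beta')\in\Theta\},\qquad \beta=\tfrac12\sup\{\beta'\le1:(\alpha,\beta')\in\Theta\}.$$

Put $\Gamma=A^{\alpha,\beta}$. For $z\in F$, let $w(z)$ be the lexicographically least point of the compact set $\Gamma_z\cap B$ that maximizes
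$$\min\Bigl(1,\operatorname{dist}\bigl(\,\cdot\,,\textstyle\bigcup_{z'\in F\setminus\{z\}}\Gamma_{z'}\bigr)\Bigr).$$
The maximum is positive, so $w(z)$ lies in $\Gamma_z$ and in no other $\Gamma_{z'}$ with $z'\in F$. Thus $v_r(z)=w(z)-p$ is the required injection. ∎

## 4. Proofs of Theorem 1 and Theorem 3(a)

### 4.1. Condition (1) implies the others

Let $(I,<,\oplus,\otimes)$ witness (1). Its operations are continuous, so (2) holds.

Put $G(a,b,t)=(a\otimes t)\oplus b$, and view its graph as a family of plane curves indexed by $(a,b)$. The graph has dimension $3$, and distinct curves meet in at most one point. This gives (3).

If $\mathcal R$ has a dense $\omega$-order, then by (H) it defines $x^2$ on $[0,1]$, which gives (4). Suppose instead that $\mathcal R$ is type A. If $G$ were affine on a box, two distinct pairs $(a,b)$ would give functions of $t$ that agree on an interval. So $G$ is nowhere locally affine. By (A2) and (A1), there is a definable non-affine $C^2$ function on an interval. This gives (4).

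### 4.2. The converses in type A

This part follows the method of [HW]. Suppose $\mathcal R$ is type A and not field-type. By the Baire category theorem, a $D_\Sigma$ map on an open box is continuous on a smaller box, since a function with compact graph is continuous. By (A2), it is affine on a still smaller box.

*Condition (4) fails.* The set where a continuous definable $f$ is locally affine is definable, by the midpoint characterization of affine functions. It is open and dense, so its complement is null by (A5).

*Condition (2) fails.* Suppose $X\subseteq\mathbb R^n$ is a $D_\Sigma$ field of positive dimension. By (A3), take a continuous definable injection $\gamma:I\to X$. Computing in $X$, define the $D_\Sigma$ map
$$(a_0,\dots,a_n,t)\longmapsto\sum_{i=0}^n\gamma(a_i)\gamma(t)^i\in\mathbb R^n.$$
It is affine on a box. Its linear part in the $n+1$ variables $a_i$ has a nonzero kernel. So two distinct polynomials over $X$ agree at infinitely many points, which is impossible.

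*Condition (3) fails.* Suppose the fibres of $A$ are as in (3). Let $B=\{x:A_x\ne\emptyset\}$, $m=\dim B$ and $Y=\bigcup_xA_x$. By (D1) and (D2), $\dim A\le m+d$. We show that $\dim Y\ge m+d$. This is clear if $m=0$.

If $m\ge1$, take a continuous definable injection $\gamma:U\to B$ from an open box $U\subseteq\mathbb R^m$. The set $A'=\{(u,y):y\in A_{\gamma(u)}\}$ is $D_\Sigma$. Write it as a countable union of compact sets $K_j$.

By (A3) and Baire's theorem, for each $u$ there are a coordinate projection $\rho:\mathbb R^n\to\mathbb R^d$, an index $j$ and a rational box $Q$ with $Q\subseteq\rho((K_j)_u)$. For fixed $(\rho,j,Q)$, this is a closed condition on $u$. By Baire's theorem again, one triple works for all $u$ in some box.

Now (A4) gives a continuous definable map $g$ on a box in $\mathbb R^m\times\mathbb R^d$ with
$$g(u,w)\in A_{\gamma(u)},\qquad\rho(g(u,w))=w.$$
Shrink the box so that $g$ is affine. A nonzero vector in the kernel of its linear part must have the form $(u_0,0)$. Such a vector would make two distinct fibres share a $d$-dimensional set. So $g$ is injective, and $\dim Y\ge m+d$.

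### 4.3. The converses when there is a dense ω-order

Suppose $\mathcal R$ has a dense $\omega$-order. By (H), it suffices to prove that $\mathcal R$ is type C. By Proposition 4 and (D3), a compact compressible set of positive dimension is enough for this.

**(3) implies (1).** By (D1), there is a compact definable $\Gamma\subseteq A$ with $\dim\Gamma>\dim\bigcup_xA_x$. By (D2), there is a point $p$ for which the compact definable set
$$Z=\{x:(x,p)\in\Gamma\}$$
has positive dimension.

Let $z_0,\dots,z_l\in Z$ be distinct, and let $U$ be an open neighbourhood of $p$. Then $A_{z_0}\cap U$ has dimension $d$. By (D1), the set $\bigcup_{i\ge1}(A_{z_0}\cap A_{z_i})$ has smaller dimension, so it does not cover $A_{z_0}\cap U$. By Lemma 5, $Z$ is compressible.

**(2) implies (1).** Let $X\subseteq\mathbb R^n$ be a $D_\Sigma$ field of positive dimension. By (D1) and (D3), it contains a continuum $C$. For $a\in X^{n+1}$ put $P_a(t)=\sum_{i=0}^na_it^i$, computed in $X$. Let
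$$A=\{(a,t,P_a(t)):a\in X^{n+1},\ t\in X\}.$$
This set is $D_\Sigma$, and $A_a\cap A_{a'}$ is finite for $a\ne a'$.

Apply Baire's theorem in $C^{n+2}$, and then (D3). We obtain a compact definable $\Gamma\subseteq A$ whose projection to the $(a,t)$-coordinates contains a product of continua $C_0\times\dots\times C_n\times C'$. Since $\Gamma$ is compact, $(a,t)\mapsto P_a(t)$ is continuous on this projection.

Fix $t_0\in C'$. By (D4) and (D2), the map
$$C_0\times\dots\times C_n\to\mathbb R^n,\qquad a\mapsto P_a(t_0),$$
has a fibre of positive dimension, say over $y_0$. As $C'$ is a continuum, there is $\delta>0$ such that $C'$ has points at every distance $r\in[0,\delta]$ from $t_0$. Put
$$Z=\bigl\{a:(a,t_0,y_0)\in\Gamma\ \text{ and }\ \forall r\in[0,\delta]\ \exists(t,y)\in\Gamma_a\ \ \|t-t_0\|=r\bigr\}.$$
This set is compact and definable. It contains the fibre just found, so it has positive dimension.

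For $a\in Z$, continuity shows that $p=(t_0,y_0)$ is an accumulation point of $A_a$. Distinct fibres of $A$ have finite intersection, so Lemma 5 shows that $Z$ is compressible.

**(4) implies (1).** Replacing $f$ by $-f$ if necessary, choose a compact interval $J\subseteq I$ such that $S=\{x\in J:f''(x)>0\}$ is not null. Write $\Delta_x(t)=f(x+t)-f(x)$. Fix $x_0\in S$ and put
$$\rho(t)=\Delta_{x_0}(2t)-2\Delta_{x_0}(t)=f''(x_0)t^2+o(t^2).$$

Consider integers $m$ so large that the closed $2/m$-neighbourhood of $J$ lies in $I$ and $\rho>0$ on $(0,1/m]$. Let $Z_m$ consist of the $x\in J$ satisfying the following conditions.

- (i) $\Delta_x(s+t)\ge\Delta_x(s)+\Delta_x(t)$ whenever $s,t$ have the same sign and $|s|\le|t|\le\min(2|s|,1/m)$.
- (ii) $\Delta_x(t)+\Delta_x(-t)\ge0$ for $0<t\le1/m$.
- (iii) $\Delta_x(2t)-2\Delta_x(t)\ge\rho(t)/m$ for $0<t\le1/m$.

Each $Z_m$ is compact and definable. The second-order expansion at a point $x\in S$ shows that $x\in Z_m$ for all large $m$. For instance, the difference between the two sides of (i) is $f''(x)st+o(t^2)$, and $st\ge t^2/2$. Hence some $Z_m$ has a compact definable subset $Z$ of positive measure and diameter at most $1/m$.

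Split $j\ge2$ as $\lfloor j/2\rfloor+\lceil j/2\rceil$. Induction using (i) gives
$$\Delta_x(jh)\ge j\Delta_x(h)\qquad(x\in Z,\ j\ge1,\ |jh|\le1/m).$$

Let $x<y$ lie in $Z$. Put $t=y-x$ and $\mu=(f(y)-f(x))/t$, and let $h\downarrow0$. Taking $j=\lfloor t/(2h)\rfloor$ and using (iii), we get
$$\frac{\Delta_x(h)}h\le\frac{\Delta_x(jh)}{jh}\longrightarrow\frac{\Delta_x(t/2)}{t/2}<\mu.$$
Taking $j=\lfloor t/h\rfloor$ and using (ii), we get
$$\frac{\Delta_y(h)}h\ge-\frac{\Delta_y(-h)}h\ge-\frac{\Delta_y(-jh)}{jh}\longrightarrow\mu.$$
So $\Delta_x(h)<\Delta_y(h)$ for all sufficiently small $h>0$.

Given a finite set $F_r\subseteq Z$, the map $x\mapsto\Delta_x(h)$ therefore injects $F_r$ into $(-r,r)$ for all $h$ in some interval $(0,h_0)$. Choose $h$ to be half the supremum of all such $h_0\le1/m$. This choice is definable in $r$, so $Z$ is compressible.

Thus $Z\times Z$ is compressible. By Steinhaus's theorem, $Z-Z$ has interior. Apply Proposition 4 with $\lambda(x,y)=x-y$. This completes the proof of Theorem 1. ∎

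### 4.4. Proof of Theorem 3(a)

Under either hypothesis, $f'$ is differentiable almost everywhere, and Taylor's formula gives a second-order expansion of $f$ at those points. If the structure is not field-type, Theorem 1 gives $(f')'=0$ almost everywhere. Then $f'$ is constant, by absolute continuity in the first case and by [Ru, Theorem 7.21] in the second. This contradicts the assumption that $f$ is non-affine.

Finally, let $f\in C^{1,\omega}$. Subdividing $[x,y]$ gives
$$|f'(y)-f'(x)|\le C\lceil(y-x)/t\rceil\,\omega(t)\qquad(t>0).$$
If $\liminf_{t\to0}\omega(t)/t<\infty$, it follows that $f'$ is Lipschitz. ∎

## 5. The explicit counterexample

Let $\mathbb R^*$ be an ultrapower of $\mathbb R$ by a nonprincipal ultrafilter on $\mathbb N$. Real functions and their extensions to $\mathbb R^*$ have the same names. Let $\Pi$ be the graph of multiplication on $[0,1]^2$. It is compact, so a structure that does not define $\Pi$ is not type C.

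**Lemma 6.** *Let $k$ be a subfield of $\mathbb R^*$, and let $M\ne0$ be a convex $k$-subspace consisting of infinitesimals. Let $\theta:\mathbb R^*\to M$ be $k$-linear and zero on $M$. Then $\sigma=\mathrm{id}+\theta$ is a $k$-linear automorphism of $(\mathbb R^*,<,+)$. If $\theta(x)\ne0$ for some $x\in[0,1]^*$, then $\sigma$ does not preserve $\Pi^*$.*

*Proof.* The inverse of $\sigma$ is $\mathrm{id}-\theta$. If $y>0$, then either $y\in M$ and $\sigma y=y$, or $y>M$ and $\sigma y>0$. So $\sigma$ preserves the order.

For the last claim, take $0<h\in M$. Then $xh\in M$, so $\sigma$ sends $(x,h,xh)\in\Pi^*$ to $(\sigma x,h,xh)\notin\Pi^*$. ∎

**Proof of Theorem 2.** Put $q_j=2^{-j!}$. The series converges uniformly, so $T$ is continuous.

*The structure is not type A.* We use the classical argument for the Takagi function [Bi]. Consider an interval between consecutive points of $q_{n+1}\mathbb Z$. The first $n$ summands of $T$ are affine there with slopes $\pm1$, and the others vanish at both endpoints. So the difference quotient of $T$ across the interval is an integer congruent to $n$ modulo $2$.

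Along such intervals containing a given point, these quotients have no finite limit. Thus $T$ is nowhere differentiable. By (A1), the structure is not type A.

*The structure is not type C.* Suppose it defines $\Pi$ with parameters $c_1,\dots,c_l$. Fix an infinite $n\in\mathbb N^*$. Let
$$O=\{a\in\mathbb Z^*:|a|\le n^m\text{ for some }m\in\mathbb N\},$$
and let $k\subseteq\mathbb R^*$ be the fraction field of this ring. Put
$$H=2^n,\qquad q=q_n/2,\qquad\varepsilon=H!\,q_{n+1},\qquad M=\{y:|y|\le a\varepsilon\text{ for some }a\in O\}.$$
Every element of $O$ has absolute value at most $H$. Hence
$$k\varepsilon\subseteq q_{n+1}\mathbb Z^*\cap M,$$
and $M$ is a convex $k$-subspace contained in $[-H\varepsilon,H\varepsilon]$. For every standard $m$,
$$H^m\varepsilon/q\le2^{\,mn+n2^n+1-n\cdot n!}\quad\text{is infinitesimal.}\tag{5.1}$$
In particular, $M$ consists of infinitesimals.

Let $W$ be the $k$-span of $q\mathbb Z^*\cup M\cup\{c_1,\dots,c_l\}$. We claim that $W$ does not contain $[0,1]^*$. If $w\in W$, clearing denominators gives $b,a_1,\dots,a_l\in\mathbb Z^*$ such that
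$$1\le b\le H,\qquad|a_i|\le H,\qquad\operatorname{dist}\Bigl(bw-\sum_ia_ic_i,\ q\mathbb Z^*\Bigr)\le H\varepsilon.$$
Since $b/q\in\mathbb Z^*$, each fixed tuple $(b,a_1,\dots,a_l)$ defines in this way a subset of $[0,1]^*$ of internal Lebesgue measure at most $2H\varepsilon/q$. There are at most $(2H+1)^{l+1}$ tuples. By (5.1) and transfer of subadditivity, these sets do not cover $[0,1]^*$. This proves the claim.

Choose $x\in[0,1]^*\setminus W$ and a $k$-linear map $\theta:\mathbb R^*\to k\varepsilon$ with $\theta(W)=0$ and $\theta(x)=\varepsilon$. Let $\sigma=\mathrm{id}+\theta$.

We check that $\sigma$ commutes with $T$. Write $T=g+\psi$, where $g$ is the internal sum of the first $n$ terms.

- The function $\psi$ is invariant under translation by $q_{n+1}\mathbb Z^*$ and takes values in $[0,q_{n+1}]\subseteq M$. Hence $\psi(\sigma y)=\psi(y)=\sigma\psi(y)$.
- Every $y$ lies in an interval $[u,u+q]$ with $u\in q\mathbb Z^*$. On this interval $g(t)=g(u)+\lambda(t-u)$, where $g(u)\in q\mathbb Z^*$, $\lambda\in\mathbb Z^*$ and $|\lambda|\le n$. The map $\sigma$ is increasing and $k$-linear, and it fixes $u$, $u+q$ and $g(u)$. Hence $g(\sigma y)=\sigma g(y)$.

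So $\sigma$ is an automorphism of the elementary extension $(\mathbb R^*,<,+,T)$ that fixes the parameters. It must preserve $\Pi^*$, contradicting Lemma 6.

The structure is therefore type B. By (H), it is not field-type. ∎

## 6. Counterexamples just below $C^{1,1}$

Assume $\omega(t)/t\to\infty$ as $t\to0$. Write $\langle t\rangle=\operatorname{dist}(t,\mathbb Z)$. We work in the Banach space of $1$-periodic $C^{1,\omega}$ functions, with norm
$$\|F\|_\omega=\|F\|_\infty+\|F'\|_\infty+\sup_{x\ne y}\frac{|F'(x)-F'(y)|}{\omega(|x-y|)}.$$
This space contains the $1$-periodic functions with Lipschitz derivative. It is closed under $F\mapsto F(N\,\cdot)$ for positive integers $N$, as one sees by dividing an interval into $N$ equal parts.

We first construct a function whose graph bends only at points with both coordinates in a null $\mathbb Q$-subspace of $\mathbb R$. Obtaining tameness from such additive smallness is in the spirit of Friedman and Miller [FM].

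### 6.1. Bending only near lattice points

Call a $1$-periodic $C^1$ function $F$ *simple* if it is piecewise polynomial of degree at most $2$, with rational coefficients and finitely many rational breakpoints per period. Let $S(F)$ be the union of the closed pieces on which its degree is $2$.

**Lemma 7.** *Let $F$ be simple, let $0<\eta<1$, and let $U\supseteq S(F)$ be open and $1$-periodic. There are a simple $G$ and an integer $Q\ge1$ such that:*

1. *$\|G-F\|_\omega<\eta$;*
2. *$G=F$ outside $U$, and $S(G)\subseteq U$;*
3. *$\langle Qx\rangle<\eta$ and $\langle QG(x)\rangle<\eta$ for all $x\in S(G)$.*

*Proof.* Let $L\ge1$ be a Lipschitz constant for $F'$. Let $b$ be a common denominator of the coefficients of $F$ on $[0,1]$. Fix $\delta$, the reciprocal of a positive integer, with $(1+2bL)\delta<\eta$. In particular $\delta<1/3$. Let $N$ be a large integer, and put $Q=bN^2$ and $x_i=i/N$. Then
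$$Qx_i\in\mathbb Z\quad\text{and}\quad QF(x_i)\in\mathbb Z.$$

Let $P$ be the piecewise linear interpolant of $F$ at the points $x_i$. Let $s_i$ be its slope on $[x_{i-1},x_i]$, and put $\kappa_i=s_{i+1}-s_i$. Then
$$|\kappa_i|\le L/N,\qquad|P-F|\le L/N^2,\qquad|P'-F'|\le L/N\ \text{ away from the }x_i.$$

We round off the corner at $x_i$ by spreading its change of slope over the set
$$B_i=\{t:|t|\le\delta/N,\ \langle Qt\rangle\le\delta,\ \langle Qs_it\rangle\le\delta\}.$$
This set is symmetric about $0$. It is a finite union of closed intervals, possibly degenerate, with rational endpoints.

The usual pigeonhole bound for Bohr sets gives $|B_i|\ge\delta^3/N$. Indeed, divide $[0,1)^2$ into $\delta^{-2}$ squares of side $\delta$. The map $t\mapsto(Qt,Qs_it)\bmod1$ sends some set $E\subseteq[0,\delta/N]$ of measure at least $\delta^3/N$ into one square. For $t_0\in E$, we have $E-t_0\subseteq B_i$.

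Write $t_+=\max(t,0)$. For $|t|\le\delta/N$ define
$$G(x_i+t)=F(x_i)+s_it+\frac{\kappa_i}{|B_i|}\int_{B_i}(t-u)_+\,du,$$
and put $G=P$ elsewhere. By symmetry of $B_i$, the last term equals $\kappa_it_+$ whenever $|t|\ge\delta/N$. So the formula joins $P$ with matching value and derivative, and $G$ is simple.

Apart from breakpoints, $G''=\kappa_i/|B_i|$ on $x_i+B_i$, and $G''=0$ elsewhere. We obtain
$$|G''|\le L\delta^{-3},\qquad|G'-F'|\le2L/N,\qquad|G-F|\le2L/N^2.$$

For (1), put $L'=L+L\delta^{-3}$, which does not depend on $N$. The increment of $G'-F'$ over a distance $t$ is at most $\min(L't,4L/N)$. For every $\tau>0$,
$$\sup_{t>0}\frac{\min(L't,4L/N)}{\omega(t)}\le\max\Bigl(L'\sup_{0<t\le\tau}\frac t{\omega(t)},\ \frac{4L}{N\omega(\tau)}\Bigr).$$
Choosing $\tau$ small and then $N$ large proves (1).

For (2), observe that $G=F$ near every point at distance more than $2/N$ from $S(F)$. So (2) holds for large $N$.

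For (3), write $x\in S(G)$ as $x_i+t$ with $t\in B_i$. Then $\langle Qx\rangle\le\delta<\eta$, and
$$\langle QG(x)\rangle\le\delta+bN^2\cdot\frac LN\cdot\frac{2\delta}N=(1+2bL)\delta<\eta.\qquad∎$$

Let $V$ be a $\mathbb Q$-subspace of $\mathbb R$ containing $1$. Call a continuous $g:\mathbb R\to\mathbb R$ *$V$-tame* if $g(V)\subseteq V$ and, near every point outside $V$, the function $g$ is affine with rational coefficients. The $V$-tame functions form a $\mathbb Q$-vector space closed under $g\mapsto g(N\,\cdot)$.

**Lemma 8.** *There are a null $\mathbb Q$-subspace $V\ni1$ and a nonconstant, $1$-periodic, $V$-tame function $\varphi\in C^{1,\omega}$.*

*Proof.* Let $F_0$ be the odd $1$-periodic function equal to $x(\frac12-x)$ on $[0,\frac12]$. It is simple. Put $U_0=\mathbb R$ and $\eta_1=1/100$.

For $j\ge1$, apply Lemma 7 to $(F_{j-1},\eta_j,U_{j-1})$ to obtain $F_j$ and $Q_j$. Choose an open periodic $U_j\supseteq S(F_j)$, with closure in $U_{j-1}$, on which both $\langle Q_jx\rangle$ and $\langle Q_jF_j(x)\rangle$ are less than $\eta_j$. Put $\eta_{j+1}=\eta_j/(2Q_j)$.

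The functions $F_j$ converge in norm to some $\varphi$, and $\|\varphi-F_j\|_\infty\le\eta_j/Q_j$ for $j\ge1$. Since $\|\varphi-F_0\|_\infty\le1/50$ and $F_0(\pm\frac14)=\pm\frac1{16}$, the function $\varphi$ is nonconstant.

Let $K=\bigcap_jU_j=\bigcap_j\overline{U_j}$. Outside $\overline{U_j}$ we have $\varphi=F_j$, so $\varphi$ is locally affine with rational coefficients outside $K$. For $x\in K$, we have $\langle Q_jx\rangle\le\eta_j$ and $\langle Q_j\varphi(x)\rangle\le2\eta_j$. Thus $K$ and $\varphi(K)$ lie in the group
$$V_0=\{t:\langle Q_jt\rangle\to0\}.$$

For every $\epsilon>0$, Fatou's lemma applied to the sets $\{t\in[0,1]:\langle Q_jt\rangle<\epsilon\}$ gives $|V_0\cap[0,1]|\le2\epsilon$. So $V_0$ is null. Its $\mathbb Q$-span $V=\bigcup_{m\ge1}m^{-1}V_0$ is null and contains $1$, and $\varphi$ is $V$-tame. ∎

Fix these $V$ and $\varphi$. Every finite-dimensional extension of $V$ inside $\mathbb R$ is a countable union of translates of $V$, so it is null. From now on, $M$ is the set of all infinitesimals in $\mathbb R^*$, and Lemma 6 is used with $k=\mathbb Q$.

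**Lemma 9.** *Let $g$ be $V$-tame, and let $\theta:\mathbb R^*\to M$ be $\mathbb Q$-linear and zero on $M+V$. Then $\sigma=\mathrm{id}+\theta$ preserves $[0,1]^*$ and commutes with $g$ there.*

*Proof.* The map $\sigma$ is increasing and fixes $0$ and $1$. Let $y\in[0,1]^*$ have standard part $x$.

If $x\in V$, then by continuity both $y$ and $g(y)$ lie in $V+M$, so both are fixed. If $x\notin V$, then $g(t)=\lambda t+\beta$ throughout $x+M$, for some $\lambda,\beta\in\mathbb Q$. Both $y$ and $\sigma y$ lie in $x+M$, so $g(\sigma y)=\sigma g(y)$. ∎

### 6.2. The type A example

We show that every function $h:\mathbb R\to\mathbb R$ definable in $(\mathbb R,<,+,\varphi|_{[0,1]})$ is locally affine almost everywhere.

Let $W$ be the $\mathbb Q$-span of $V$ and the parameters defining $h$. It is null. By Lemmas 6 and 9, every $\mathbb Q$-linear $\theta:\mathbb R^*\to M$ vanishing on $M+W$ gives an automorphism $\mathrm{id}+\theta$ that commutes with $h$.

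Fix $x\in\mathbb R\setminus W$. If $h(x)\notin W+\mathbb Qx$, one of these automorphisms fixes $x$ and moves $h(x)$, which is impossible. So $h(x)=\lambda x+w$ for some $\lambda\in\mathbb Q$ and $w\in W$.

For any $\tau\in M$, we may choose $\theta$ with $\theta(x)=\tau$. This gives
$$h(x+\tau)=h(x)+\lambda\tau.$$
As this holds for every infinitesimal $\tau$, the function $h$ is affine near $x$.

Applying this to characteristic functions shows that countable definable sets are nowhere dense. So the structure is type A. Condition (4) of Theorem 1 fails, so it is not field-type. The restriction $\varphi|_{[0,1]}$ is non-affine because $\varphi$ is $1$-periodic and nonconstant.

### 6.3. The type B example

Use the language with $<$, $+$ and a binary predicate for the graph of a function on $[0,1]$.

**Lemma 10.** *Let $g$ be $V$-tame and let $\Phi(x,y,z;\bar w)$ be a formula. There is $\delta>0$ with the following property. If $\psi:\mathbb R\to[-\delta,\delta]$ has a period in $(0,\delta]$, then no instance $\Phi(x,y,z;\bar c)$ defines $\Pi$ in $(\mathbb R,<,+,(g+\psi)|_{[0,1]})$.*

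*Proof.* Suppose not. For each $\delta=1/j$ choose a counterexample $\psi_j$, with period $q_j\le1/j$ and parameters $\bar c_j$. The ultraproduct of these structures is $(\mathbb R^*,<,+,(g+\psi)|_{[0,1]^*})$. Here $\psi$ takes values in $M$ and is invariant under translation by $q\mathbb Z^*$, where $q$ is the class of $(q_j)$. By Łoś's theorem, $\Phi(x,y,z;\bar c)$ defines $\Pi^*$, where $\bar c$ is the class of $(\bar c_j)$.

Choose integers $m_j\to\infty$ so slowly that $m_j!\,q_j\to0$. Let $\varepsilon$ be the class of $(m_j!\,q_j)$. Then $\varepsilon\ne0$ and $\mathbb Q\varepsilon\subseteq M\cap q\mathbb Z^*$.

Let $W$ be the $\mathbb Q$-span of $M$, $V$ and the entries of $\bar c$. Since $\mathbb R\cap(M+V)=V$, the space $\mathbb R\cap W$ is a finite-dimensional extension of $V$. It is therefore null, and we can choose $x\in[0,1]\setminus W$.

Take a $\mathbb Q$-linear $\theta:\mathbb R^*\to\mathbb Q\varepsilon$ with $\theta(W)=0$ and $\theta(x)=\varepsilon$. By Lemma 9, $\sigma=\mathrm{id}+\theta$ commutes with $g$ on $[0,1]^*$. Also $\psi(\sigma y)=\psi(y)=\sigma\psi(y)$. So $\sigma$ is an automorphism of the ultraproduct that fixes $\bar c$. It must preserve $\Pi^*$, contradicting Lemma 6. ∎

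Enumerate the formulas $\Phi_j(x,y,z;\bar w)$ and the rational open intervals $I_j$, for $j\ge1$. We construct
$$f(x)=\sum_{j\ge1}a_j\varphi(N_jx)$$
with positive rationals $a_j$ and positive integers $N_j$. Let $g_j$ be the $j$-th partial sum, with $g_0=0$ and $N_0=1$. Each $g_j$ is $V$-tame.

At stage $j$, make the following choices.

1. Take $\delta_j$ from Lemma 10 for $g_{j-1}$ and $\Phi_j$.
2. Choose an interval $J_j\subseteq I_j$ on which $g_{j-1}$ is affine. This is possible because $V$ is null.
3. Choose a multiple $N_j$ of $N_{j-1}$ with $1/N_j<\min(\delta_j,|J_j|/2)$.
4. Choose $a_j$ so small that $\|a_j\varphi(N_j\,\cdot)\|_\omega\le2^{-j}\min(1,\delta_1,\dots,\delta_j)$ and, if $j>1$, $a_jN_j\le a_{j-1}N_{j-1}/3$.

The series converges in $C^{1,\omega}$. Its tail $\psi_j=f-g_{j-1}$ has period $1/N_j\le\delta_j$ and satisfies $|\psi_j|\le\delta_j$. By Lemma 10, no instance of any $\Phi_j$ defines $\Pi$ in $(\mathbb R,<,+,f|_{[0,1]})$. So this structure is not type C.

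Write $\operatorname{osc}$ for supremum minus infimum. Then
$$\operatorname{osc}\psi_j'\ge\Bigl(a_jN_j-\sum_{i>j}a_iN_i\Bigr)\operatorname{osc}\varphi'>0.$$
On $J_j$, the derivative $f'$ differs by a constant from the nonconstant periodic function $\psi_j'$, and $J_j$ contains two full periods. Hence $f'$ is not monotone on $I_j$.

So $f'$ is monotone on no interval. In particular, $f$ is nowhere locally affine. It is also not $C^2$ on any interval, since a $C^1$ function is monotone on some subinterval. By (A1), the structure is not type A. It is therefore type B, and by (H) it is not field-type.

Finally, both of our examples define a non-affine $C^1$ function without being field-type. By [HW, Theorem F], every such structure defines an isomorphic copy of $(\mathcal P(\mathbb N),\mathbb N,\in,+,\cdot)$. This completes the proof of Theorem 3. ∎
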